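\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{con}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bN}{\overline{\mathcal{N}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sat}{\mathrm{sat}}
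\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{R\'emond's generalisation of Lehmer's conjecture,\\ one prime at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the product of a split torus and an abelian variety over a number field $K$, and let $\Gamma$ be a subgroup of finite rank. R\'emond's conjecture predicts that the only points of $G$ of small height over the division field $K(\Gamma_{\sat})$ are those of $\Gamma_{\sat}$. For every such $G$ and $\Gamma$, we prove a height bound in this whole field that does not involve the degree: if the class of a point modulo $\Gamma_{\sat}$ is ramified at a prime $\ell$ (wildly, for finitely many exceptional $\ell$), then the point has height at least $\ell^{-C}$. Consequently, the levels at which points of height less than $\varepsilon$ occur have density $O(1/\log(1/\varepsilon))$. For a large class of $G$, we also deduce the form of the conjecture in which one divides by finitely many primes. The full conjecture remains open. The main tools are a uniform version, for finite groups, of Sen's theorem on ramification, and a Kummer-theoretic descent whose cost is independent of the level.
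\end{abstract}

\section{Introduction}

Fix a number field $K$ and an algebraic closure $\overline K$. Let $G=\Gm^t\times A$ be a non-trivial product of a split torus and an abelian variety over $K$, written additively. The height $h(P)$ of a point $P\in G(\overline K)$ is the sum of the Weil heights of its toric coordinates and the N\'eron--Tate height of its abelian coordinate, for a fixed ample symmetric line bundle over $K$. For a subgroup $\Gamma\subset G(\overline K)$ and $N\geq1$, put $\frac1N\Gamma=\{P\mid NP\in\Gamma\}$. The union of these groups is the \emph{division closure} $\Gamma_{\mathrm{div}}$. The \emph{saturated closure} $\Gamma_{\sat}$ is the division closure of the group $\End(G)\cdot\Gamma$ generated by the images of $\Gamma$ under all geometric endomorphisms.

When $\Gamma$ has positive rank, $\Gamma_{\sat}$ contains non-torsion points of arbitrarily small height. The field they generate should contain no other small points.

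\begin{con}\label{conj}
Let $\Gamma\subset G(\overline K)$ have finite rank and let $L/K(\Gamma_{\sat})$ be finite. Then $h$ is bounded from below by a positive constant on $G(L)\setminus\Gamma_{\sat}$.
\end{con}

For tori and for abelian varieties, this is a consequence of R\'emond's generalisation of Lehmer's conjecture \cite[Conjecture 3.4]{Rem}. The extension to products is due to Plessis \cite{Ple22}. In rank zero it is known for tori \cite{AD,AZ}, for CM abelian varieties \cite{BS}, and for their products \cite[Appendix B]{CD}. Habegger \cite{Hab} treated the torsion field of an elliptic curve over $\Q$.

No case of positive rank is known. Checcoli and Dill \cite{CD}, extending work of Pottmeyer \cite{Pot}, proved a necessary condition: the group $G(L)/\Gamma_{\sat}$ is free abelian. Height gaps have been obtained in subfields where one divides $\Gamma$ only by powers of finitely many primes. For $\Gm$ and one prime, see Amoroso \cite{Amo} and Plessis \cite{Ple22}; an elliptic analogue is in \cite{Ple24}. Conti, Del Corso, Plessis and Terracini \cite[Corollary 0.7]{CDPT} recently treated $\Gm$ and finitely many primes, under a local hypothesis on $\Gamma$.

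In this article we work in the whole field $K(\Gamma_{\sat})$, with arbitrary $G$ and $\Gamma$. To a point $P\in G(\overline K)$ we attach the number field
\[
K[P]=\text{the Galois closure of $K(mP)$ over $K$, for $m\geq 1$ sufficiently divisible.}
\]
In Conjecture \ref{conj} one may enlarge $K$, and one may replace $\Gamma$ by any group with the same saturated closure. In this way we can always arrange that $L\subset K(\Gamma_{\sat})$ and that the pair $(K,\Gamma)$ is \emph{prepared} in the sense of Definition \ref{prepared}. In particular, $\Gamma$ is then a finitely generated subgroup of $G(K)$, and $K[P]$ depends only on the class of $P$ modulo $\Gamma_{\sat}$. Our main result is the following.

\begin{theorem}\label{main}
Let $(K,\Gamma)$ be prepared. There are a finite set of primes $S_0$ and a constant $C>0$ with the following property. Let $P\in G(K(\Gamma_{\sat}))$, and let $\ell$ be a prime such that $K[P]/K$ is ramified at some place above $\ell$. If $\ell\in S_0$, suppose that the ramification is wild. Then
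\[
h(P)\geq \ell^{-C}.
\]
\end{theorem}

For $\ell\notin S_0$, the hypothesis simply says that $\ell$ ramifies in $K(mP)$ for every $m\geq1$. The bound is independent of the degree of $P$, of the depth of the ramification at $\ell$, and of the other ramified primes. Nothing is assumed about the endomorphism ring, the Galois image or the existence of supersingular places of $A$.

Define the \emph{level} $N(P)$ of $P\in G(K(\Gamma_{\sat}))$ as the least $N\geq1$ such that a non-zero multiple of $P$ is defined over $K(G_{\tor},\frac1N\Gamma)$. Conjecture \ref{conj} implies that all points of sufficiently small height have level $1$.

\begin{corollary}\label{levels}
Let $(K,\Gamma)$ be prepared. There is an integer $N_1\geq1$ such that $h(P)\geq\ell^{-C}$ for every $P\in G(K(\Gamma_{\sat}))$ and every prime $\ell$ dividing $N(P)/\gcd(N(P),N_1)$. In particular, as $\varepsilon\to0$, the set of levels of the points of height less than $\varepsilon$ has upper density $O(1/\log(1/\varepsilon))$.
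\end{corollary}

For a finite set $S$ of primes, let $\Gamma_S$ be the union of the groups $\frac1N(\End(G)\cdot\Gamma)$ over the integers $N$ whose prime factors lie in $S$. Let $\mathfrak g_\ell(A)$ be the Lie algebra of $\Gal(K(A[\ell^\infty])/K)$.

\begin{theorem}\label{finiteS}
Let $\Gamma\subset G(\overline K)$ be finitely generated and let $S$ be a finite set of primes. Then $h$ is bounded from below by a positive constant on $G(L)\setminus\Gamma_{\sat}$ in each of the following cases.
\begin{enumerate}[(a)]
\item The field $L$ is a finite extension of $K(G_{\tor},\Gamma_S)$, and Conjecture \ref{conj} holds for $G$ in rank zero. The latter condition is satisfied if $A$ is trivial or has CM.
\item The field $L$ is a finite extension of $K(\Gamma_S)$, and, for each $\ell\in S$, the Lie algebras of the inertia groups above $\ell$ span $\mathfrak g_\ell(A)$. The latter condition is satisfied if every geometrically simple factor $B$ of $A$ has CM or has $\mathfrak g_\ell(B)=\mathfrak{gsp}_{2\dim B}$.
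\end{enumerate}
\end{theorem}

By Serre's open image theorems, case (b) covers all products of elliptic curves, CM abelian varieties, and abelian varieties of odd dimension with geometric endomorphism ring $\Z$. The Fontaine--Mazur conjecture predicts that its hypothesis always holds.

We stress that we do not prove Conjecture \ref{conj}, because the bound in Theorem \ref{main} decays with $\ell$. For instance, we obtain no bound that is uniform over the fields $\Q(\zeta_\ell,2^{1/\ell})$. In such fields, estimates that decay slowly with the degree, like that of Amoroso and Masser \cite{AM}, can be better than ours.

The proof of Theorem \ref{main} has three steps. Put $M=K[P]$. First, in Section \ref{sec-cong}, we find an automorphism $\sigma\neq1$ of $M$ that is trivial modulo an ideal $\fa$ with $\log\mathrm N\fa\geq\ell^{-C}[M:\Q]$. Secondly, in Section \ref{sec-kummer}, we replace $P$, which need not be defined over $M$, by a point $R\in G(M)$ of comparable height that is still moved by $\sigma$. Thirdly, the point $(\sigma-1)^2R$ is non-torsion and congruent to $0$ modulo $\fa$, and an interpolation determinant bounds its height from below (Section \ref{sec-proof} and Appendix \ref{app}). The two applications are derived in Section \ref{sec-appl}.

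The use of higher ramification groups in place of Frobenius, and of a homothety to remove torsion, goes back to \cite{AD} and \cite{Hab}. Ramification in a fixed $p$-adic Lie tower, which is governed by Sen's theorem \cite{Sen72}, underlies \cite{CDPT}. The constants in Sen's theorem depend on the tower, whereas we need to let $\ell$ vary and to treat arbitrary finite quotients. For this purpose we prove in Section \ref{sec-ram} a version for all finite $p$-groups of bounded rank, with an exponent that depends only on the rank.

\section{Preliminaries and a first reduction}\label{sec-prelim}

\subsection{On heights and conjugates}
The function $\sqrt h$ is even, subadditive and Galois invariant. Hence, for $\Theta=\sum a_gg\in\Z[\Gal(\overline K/K)]$,
\begin{equation}\label{norm}
h(\Theta P)\leq\Big(\sum|a_g|\Big)^2h(P).
\end{equation}
Let $V_P\subset G(\overline K)\otimes\Q$ be the span of the conjugates of $P$. Then $K[P]$ is the field cut out by $V_P$, so $\Gal(K[P]/K)$ acts faithfully on $V_P$. Every element $\sigma$ of this finite group acts semisimply, so $\sigma-1$ has the same kernel on $V_P$ as each of its positive powers.

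\subsection{Prepared pairs}
Suppose that $\Gamma\subset G(K)$ is free abelian of finite rank $r$. We put
\[
K_N=K(\tfrac1N\Gamma),\qquad K_\infty=\bigcup_NK_N,\qquad \cG=\Gal(K_\infty/K),
\]
\[
n=t+2\dim A+r,\qquad d=3n^2,\qquad q_0=d^2+d.
\]
For a prime $q$, let $T_qG$ be the Tate module of $G$ and $V_qG=T_qG\otimes\Q$. The Galois module $\T_q=\varprojlim(\frac1{q^m}\Gamma)/\Gamma$ is an extension of the trivial module $\Z_q^r$ by $T_qG$. It defines a representation $\rho_q:\cG\to\GL_n(\Z_q)$. An element $g$ fixes $K_{q^m}$ if and only if $\rho_q(g)\equiv1\bmod q^m$. In particular, the product of the $\rho_q$ is injective.

\begin{definition}\label{prepared}
The pair $(K,\Gamma)$ is \emph{prepared} if:
\begin{enumerate}[(i)]
\item $\Gamma$ is a free abelian subgroup of $G(K)$ of finite rank and $\Gamma_{\mathrm{div}}=\Gamma_{\sat}$;
\item $A$ is semistable and all its geometric endomorphisms are defined over $K$;
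\item for each prime $q\leq q_0$, the group $\rho_q(\cG)$ is a uniform pro-$q$ group and is trivial modulo $q^2$.
\end{enumerate}
\end{definition}

Any pair with $\Gamma$ of finite rank can be prepared without changing $\Gamma_{\sat}$. Indeed, $\Gamma_{\sat}$ has finite rank, and we replace $\Gamma$ by the span of a maximal linearly independent subset of it. Then (i) and (ii) hold over a finite extension of $K$, which we may take so large that a given finite extension of $K(\Gamma_{\sat})$ lies in $K_\infty$. Next we adjoin $K_{q^2}$ for all $q\leq q_0$. The groups $\rho_q(\cG)$ with $q\leq q_0$ are now pro-$q$, so $\cG$ surjects onto their product. Each has an open uniform subgroup \cite[Corollary 4.3]{DDMS}, and a last finite extension gives (iii).

Until further notice $(K,\Gamma)$ is prepared, so $K_\infty=K(\Gamma_{\sat})$. The constants $C_1,C_2,\dots$ depend only on $G$, $h$, $K$ and $\Gamma$.

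\subsection{On the Galois group of the division field}
Let $S_0$ consist of the primes that are at most $q_0$, those that ramify in $K$, and those below a place where $A$ has bad reduction or where a toric coordinate of a point of $\Gamma$ is not a unit.

\begin{lemma}\label{local}
Let $v$ be a place of $K$ above $\ell$, and let $q\neq\ell$ be a prime.
\begin{enumerate}[(a)]
\item Inertia at $v$ acts unipotently on $\T_q$, and wild inertia acts trivially.
\item If $\ell\notin S_0$, then $\T_q$ is unramified at $v$, and $\T_\ell\otimes\Q$ is crystalline at $v$ with Hodge--Tate weights in $\{0,1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Inertia acts unipotently on $T_qA$ by semistability, and trivially on $\Z_q(1)$ and $\Z_q$. So it acts unipotently on $\T_q$, hence through a pro-$q$ group. This gives (a). If $\ell\notin S_0$, the $1$-motive $[\Gamma\to G]$ extends over $\cO_v$. For every prime $p$, the module $\T_p$ is then the Tate module of a $p$-divisible group over $\cO_v$, which is \'etale if $p\neq\ell$. This gives (b).
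\end{proof}

Let $\cR_\ell\subset\cG$ be the closed normal subgroup generated by the inertia groups above $\ell$ if $\ell\notin S_0$, and by the wild inertia groups above $\ell$ if $\ell\in S_0$. The hypothesis of Theorem \ref{main} says that $\cR_\ell$ acts non-trivially on $K[P]$. By Lemma \ref{local},
\begin{equation}\label{Rtrivial}
\rho_q(\cR_\ell)=1\qquad\text{for all }q\neq\ell.
\end{equation}

Put $\cU=\Gal(K_\infty/K(G_{\tor}))$. The Kummer maps of a basis of $\Gamma$ identify $\cU$ with a closed subgroup of $\prod_q(T_qG)^r$, and conjugation by $\cG$ corresponds to the Galois action. Every closed subgroup $\cU'\subset\cU$ is the product of its pro-$q$ parts $\cU'_q\subset(T_qG)^r$.

The \emph{rank} of a finite or profinite group is the least integer $k$ such that every closed subgroup can be topologically generated by $k$ elements. The kernel of $\GL_n(\Z_\ell)\to\GL_n(\Z/\ell^2)$ has rank $n^2$ \cite[Chapter 5]{DDMS}, and an $\ell$-subgroup of $\GL_n(\Z/\ell^2)$ has order at most $\ell^{2n^2}$. Hence, in a finite quotient of a closed subgroup of $\GL_n(\Z_\ell)$, every $\ell$-subgroup has rank at most $d$. Such a quotient also has a normal $\ell$-subgroup of index at most $\ell^{n^2}$.

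\section{Two results from ramification theory}\label{sec-ram}

\subsection{A uniform version of Sen's theorem}
We write $e_E$ for the absolute ramification index of a finite extension $E$ of $\Q_p$. In the next statement, $d$ may be any positive integer.

\begin{proposition}\label{sen}
There is a constant $\kappa$, depending only on $d$, with the following property. Let $E/F$ be a totally ramified Galois extension of finite extensions of $\Q_p$. Suppose that its group $I$ is a non-trivial $p$-group of rank at most $d$. Then the largest ramification break $i$ of $E/F$, in the lower numbering, satisfies
\[
\frac{i}{e_E}\geq\frac{p^{-\kappa}}{e_F}.
\]
\end{proposition}

\begin{proof}
Let $1\leq i_0<\dots<i_b=i$ be the lower breaks. Put $H_j=I_{i_j}$ and $H_{b+1}=1$. These groups are normal in $I=H_0$. Each $H_j/H_{j+1}$ is elementary abelian, so it has order at most $p^d$. For $j\leq k$, the extension $E^{H_{k+1}}/E^{H_j}$ has lower breaks $i_j,\dots,i_k$ \cite[IV, \S1, Proposition 2 and the corollary to Proposition 3]{LF}. Put
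\[
e_j=e_F[I:H_j],\qquad \Lambda_j=\min\{i_j/e_j,\;p^{-d}\}.
\]
Then $\Lambda_0\geq p^{-d}/e_F$, and
\begin{equation}\label{trivial}
\Lambda_k\geq\Lambda_j/[H_j:H_k]\qquad(j\leq k\leq b).
\end{equation}
As in \cite{Sen72}, class field theory gives more for abelian sections.

\begin{claim}\label{abelian}
If $B=H_j/H_{k+1}$ is abelian and $|B|>p^{d^2}$, then $\Lambda_k\geq\Lambda_j$.
\end{claim}

Let $B^u$, for $u>0$, be the upper ramification groups of $B$, and let $u^*$ be the largest upper break. The group $B^u$ is the image under the reciprocity map of the units of $E^{H_j}$ of level $\lceil u\rceil$ \cite[XV, \S2]{LF}. The binomial formula therefore shows that
\begin{equation}\label{power}
x\in B^u\ \Longrightarrow\ x^p\in B^{\min\{pu,\,u+e_j\}}.
\end{equation}
Since $B$ has rank at most $d$, it is not killed by $p^d$. Starting from $B=B^{i_j}$ and applying \eqref{power} $d$ times, we get $u^*\geq\min\{p^di_j,e_j\}$. On the other hand, if $u>u^*-\min\{u^*/2,e_j\}$, then $B^u$ is killed by $p$ by \eqref{power}, so $|B^u|\leq p^d$. Hence
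\[
i_k=\int_0^{u^*}[B:B^u]\,du\geq|B|\,p^{-d}\min\{u^*/2,e_j\}\geq|B|\,p^{-d-1}\min\{p^di_j,e_j\}.
\]
As $e_k\leq e_j|B|/p$, it follows that $i_k/e_k\geq\Lambda_j$. This proves the claim.

We now cut the filtration into blocks. Start with $j=0$. As long as $|H_j|>p^{d^2}$, let $k$ be minimal with $[H_j:H_{k+1}]>p^{d^2}$, call $H_j/H_{k+1}$ a \emph{block}, and continue with $k$ in place of $j$. At each stage $j<k\leq b$ and $[H_j:H_k]\leq p^{d^2}$. Each block has order at most $p^a$, where $a=d^2+d$.

\begin{claim}\label{few}
At most $2ad^2$ blocks are non-abelian.
\end{claim}

Let $\Phi$ be obtained from $I$ by taking the Frattini subgroup $ad$ times, so that $[I:\Phi]\leq p^{ad^2}$. A block $B=H_j/H_{k+1}$ has at most $|B|^d\leq p^{ad}$ automorphisms, so $\Phi$ acts trivially on $B$ by conjugation. If $H_j\Phi=H_{k+1}\Phi$, then $H_j$ acts trivially on $B$ as well, and $B$ is abelian. Thus, for a non-abelian block, there is an index $m\in\{j,\dots,k\}$ with $H_m\Phi\neq H_{m+1}\Phi$. There are at most $ad^2$ such indices, and each belongs to at most two blocks. This proves the claim.

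Let $j$ be the index at which the construction stops. By \eqref{trivial} and the two claims, $\Lambda_j\geq p^{-2ad^4}\Lambda_0$. Since $i\geq i_j$ and $e_E=e_j|H_j|\leq e_jp^{d^2}$, we can take $\kappa=2ad^4+d^2+d$.
\end{proof}

\subsection{Tame crystalline modules}
Let $p\geq7$ and let $I$ be the absolute inertia group of $\Q_p$. We regard $I$ as the absolute Galois group of the completion of the maximal unramified extension of $\Q_p$. We say that a finite $\Z_p[I]$-module has \emph{type $b$} if it is a quotient of two stable lattices in a crystalline representation with Hodge--Tate weights in $[-b,b]$. This property passes to subquotients. Let $\chi_f:I\to W(\mathbb F_{p^f})^\times$ be the Lubin--Tate character. It lifts the fundamental character $\omega_f$, and it maps wild inertia onto $1+pW(\mathbb F_{p^f})$.

We use two standard consequences of Fontaine--Laffaille theory \cite[\S\S3--8]{FL}, valid when $2b\leq p-2$.
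\begin{enumerate}
\item[(FL1)] A simple module of type $b$ and dimension $f$ is isomorphic to $\mathbb F_{p^f}$, with $I$ acting through $\prod_{j=0}^{f-1}\omega_f^{b_jp^j}$ for some integers $b_j\in[-b,b]$.
\item[(FL2)] If all composition factors of a module of type $b$ are trivial, then $I$ acts trivially on it. (The associated filtered module then has its only jump in degree $0$.)
\end{enumerate}

\begin{lemma}\label{tame}
Let $Z$ have type $1$. If wild inertia acts trivially on $Z$, then $I$ acts trivially on $pZ$.
\end{lemma}
\begin{proof}
The group $I$ acts through a cyclic group of order prime to $p$. So $Z$ is a direct sum of modules $(\cO/p^m)(\psi)$, where $\cO=W(\mathbb F_{p^f})$ for some $f$ and $\psi:I\to\cO^\times$ is a tame character whose reduction generates $\mathbb F_{p^f}$. We must show that $\psi=1$ if $m\geq2$. Passing to a quotient, we may assume that $Z=(\cO/p^2)(\psi)$.

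Let $\varphi$ be the Frobenius automorphism of $\cO$. By (FL1), there are $b_j\in\{-1,0,1\}$ such that $\psi$ is congruent modulo $p$ to $\eta=\prod_{j=0}^{f-1}(\varphi^j\circ\chi_f)^{b_j}$. The representation $\cO(\eta^{-1})\otimes\Q$ is crystalline with weights in $[-1,1]$. The module $(\cO/p^2)(\psi\eta^{-1})$ is a quotient of $Z\otimes_{\Z_p}\cO(\eta^{-1})$, so it has type $2$. Its composition factors are trivial, and (FL2) gives $\psi\equiv\eta\bmod p^2$. Evaluating on wild inertia, we find that $\sum_jb_jx^{p^j}=0$ for all $x\in\mathbb F_{p^f}$. Hence all $b_j$ vanish, and $\psi=1$.
\end{proof}

\section{An automorphism that is trivial modulo a large ideal}\label{sec-cong}

\begin{proposition}\label{cong}
Let $M\subset K_\infty$ be a finite Galois extension of $K$, with group $\Delta$, on which $\cR_\ell$ acts non-trivially. There are an element $s\in\cR_\ell$, with image $\sigma\neq1$ in $\Delta$, and a non-zero ideal $\fa\subset\cO_M$ such that
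\[
\sigma x\equiv x\bmod\fa\quad\text{for all }x\in\cO_M,\qquad\qquad \log\mathrm N\fa\geq\ell^{-C_1}[M:\Q].
\]
Moreover, one of the following holds:
\begin{enumerate}
\item[\textup{(W)}] $s$ lies in a wild inertia group above $\ell$, and $\sigma^\ell=1$;
\item[\textup{(T)}] $\ell\notin S_0$, the extension $M/K$ is tame at all places above $\ell$, and $s$ lies in an inertia group above $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
We shall find a place $w\mid\ell$ of $M$, with inertia group $I\subset\Delta$ and absolute ramification index $e$, an integer $i\geq0$, and a non-trivial $\sigma\in I_i$ such that
\begin{equation}\label{goal}
\frac{i+1}{e}\geq\ell^{-C_2}\qquad\text{and}\qquad\text{$\sigma$ has at most $\ell^{C_2}$ conjugates in $\Delta$.}
\end{equation}
This is enough. Indeed, let $\Sigma$ be the orbit of $w$ under the centraliser of $\sigma$. It contains a proportion at least $\ell^{-C_2}$ of the orbit $\Delta w$, and $\sigma$ lies in the $i$-th ramification group at every place of $\Sigma$. So $\sigma$ is trivial modulo $\fa=\prod_{w'\in\Sigma}\mathfrak p_{w'}^{i+1}$, and
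\[
\frac{\log\mathrm N\fa}{[M:\Q]}=\frac{i+1}{e}\,\log\ell\sum_{w'\in\Sigma}\frac{[M_{w'}:\Q_\ell]}{[M:\Q]}\geq\frac{\ell^{-2C_2}\log\ell}{[K:\Q]}.
\]

Put $\cN=\bigcap_{q\neq\ell}\ker\rho_q$. This normal subgroup of $\cG$ contains $\cR_\ell$ by \eqref{Rtrivial}, and $\rho_\ell$ is injective on it. Let $\bN$ be its image in $\Delta$.

\medskip
\emph{The wild case.} Suppose that $M/K$ is wildly ramified at some $w\mid\ell$. Let $i\geq1$ be the largest lower break at $w$, let $\sigma\in I_i$ be non-trivial, and lift it to an element $s$ of a wild inertia group in $\cG$. Then (W) holds.

Let $\mathcal I\subset\cG$ be an inertia group above $w$, and let $J\subset I$ be the image of $\mathcal I\cap\ker\rho_\ell$. The latter group meets wild inertia trivially, so $J$ is a normal subgroup of $I$ of order prime to $\ell$. The group $I/J$ is a quotient of a closed subgroup of $\GL_n(\Z_\ell)$. Hence $JI_1/J$ has rank at most $d$, and $[I:JI_1]\leq\ell^{n^2}$. We apply Proposition \ref{sen} to $E=M_w^J$ and $F=M_w^{JI_1}$, for which $e_F\leq[K:\Q]\ell^{n^2}$. As $M_w/E$ is totally and tamely ramified, the largest lower break of $E/F$ is $i/|J|$ \cite[IV, \S1, Proposition 3]{LF}, while $e_E=e/|J|$. Therefore
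\[
i/e\geq\ell^{-\kappa-n^2}/[K:\Q].
\]

All conjugates of $\sigma$ are elements of order $\ell$ of $\bN$, so it suffices to count such elements. Suppose first that $\ell\leq q_0$. The finite group $\bN\cong\rho_\ell(\cN)/\rho_\ell(\cN\cap\Gal(K_\infty/M))$ embeds into a finite quotient $Y$ of $\rho_\ell(\cG)$. By Definition \ref{prepared}(iii), $Y$ is a powerful $\ell$-group. In such a group, the number of solutions of $y^\ell=1$ equals the index of the subgroup $Y^\ell$ generated by the $\ell$-th powers \cite{FA}. This index is at most $\ell^d$.

Suppose now that $\ell>q_0$. The group $\bN$ has at most $\ell^{n^2}$ Sylow $\ell$-subgroups $X$. Each has a powerful subgroup of index at most $\ell^{d^2}$ \cite[Theorem 2.13]{DDMS}, so $[X:X^\ell]\leq\ell^{q_0}<\ell^\ell$. By Hall's criterion $X$ is regular, and the number of solutions of $x^\ell=1$ in $X$ is then $[X:X^\ell]$ \cite[III, \S10]{Hup}. Thus $\bN$ has at most $\ell^{n^2+q_0}$ elements of order $\ell$. This proves \eqref{goal}.

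\medskip
\emph{The tame case.} Otherwise $\ell\notin S_0$, and $M/K$ is tame above $\ell$ and ramified at some $w\mid\ell$. Let $\sigma$ generate $I$, lift it to an element $s$ of an inertia group in $\cG$, and take $i=0$. Then (T) holds. The element $\sigma\in\bN$ has order $e$ prime to $\ell$, so $e\leq\ell^{n^2}$.

For $m\geq1$, let $\cN_m=\{g\in\cN\mid\rho_\ell(g)\equiv1\bmod\ell^m\}$, and let $\bN_m$ be its image in $\Delta$. The map $g\mapsto(\rho_\ell(g)-1)/\ell^m$ identifies $\cN_m/\cN_{m+1}$ with a subspace $X_m$ of $\End(\T_\ell)/\ell$. For $m\geq2$, it also identifies $\cN_m/\cN_{m+2}$ with a Galois submodule of $\End(\T_\ell)/\ell^2$. Taking $\ell$-th powers shows that $X_m\subset X_{m+1}$ for $m\geq2$, so equality holds with at most $n^2$ exceptions.

Let $m\geq2$ be such that $X_m=X_{m+1}$, and put $Z=\bN_m/\bN_{m+2}$. Then $\ell Z=\bN_{m+1}/\bN_{m+2}$. By Lemma \ref{local}(b), $Z$ has type $1$ for the action of inertia at $w$ by conjugation. This action factors through $\Delta$, so it is tame. By Lemma \ref{tame}, $\sigma$ acts trivially on $\ell Z$.

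Hence $\sigma$ acts trivially on all but at most $n^2+2$ of the quotients $\bN_m/\bN_{m+1}$ with $m\geq1$, and each of these has order at most $\ell^{n^2}$. Since the order of $\sigma$ is prime to $\ell$, fixed points lift from quotients of the $\ell$-group $\bN_1$. So the centraliser of $\sigma$ in $\bN_1$ has index at most $\ell^{n^2(n^2+2)}$, and the same holds for each conjugate of $\sigma$. By the Schur--Zassenhaus theorem, two conjugates of $\sigma$ with the same image in $\bN/\bN_1$ are conjugate under $\bN_1$. Thus $\sigma$ has at most $\ell^{n^2(n^2+3)}$ conjugates, which proves \eqref{goal}.
\end{proof}

\section{A descent by Kummer theory}\label{sec-kummer}

Fix $P\in G(K_\infty)$ and put
\[
M=K[P],\qquad\cH=\Gal(K_\infty/M),\qquad\cU'=\cU\cap\cH,\qquad X=\Z[\cG]P.
\]
For $g\in\cH$ and $Q\in X$, the point $gQ-Q$ is torsion. Some multiple of $P$ lies in $G(M)$, but we have no useful bound for the multiplier. We use elements of the group ring instead.

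For $Q\in X$, the map $\phi_Q(u)=uQ-Q$ is a continuous homomorphism $\cU'\to G_{\tor}$, because $\cU$ fixes $G_{\tor}$. We obtain a $\cG$-equivariant homomorphism
\begin{equation}\label{phi}
X\longrightarrow\Hom(\cU',G_{\tor})=\bigoplus_qW_q\otimes\Q_q/\Z_q,\qquad Q\longmapsto\phi_Q,
\end{equation}
where $W_q=\Hom(\cU'_q,T_qG)$. It vanishes on torsion points, so $\cH$ acts trivially on its image. The $\Z_q$-module $W_q$ is free of rank at most $n^3$, and $W_q\otimes\Q$ is a quotient of $\End(V_qG)^r$.

\begin{lemma}\label{homothety}
There is an element $\Theta_0\in\Z[\cG]$, independent of $P$, with the following property. If $Q\in X$ and $\phi_Q=0$, then $\Theta_0Q\in G(M)$ and $V_{\Theta_0Q}=V_Q$.
\end{lemma}
\begin{proof}
By a theorem of Serre \cite[Th\'eor\`eme 3]{Win}, there is $c\geq1$ such that, for each $m\in\widehat\Z^\times$, some $\tau\in\cG$ acts on $A_{\tor}$ as $m^c$ and on roots of unity as $m^{2c}$. (The second assertion follows from the Weil pairing if $A\neq0$, and is clear for a suitable $c$ if $A=0$.) Choose $m$ equal to $2$ at all odd primes and to $3$ at the prime $2$. Then
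\[
\Theta_0=(\tau-2^c)(\tau-4^c)(\tau-3^c)(\tau-9^c)
\]
kills $G_{\tor}$, and $\tau$ is central modulo $\cU$.

For $g\in\cH$, the commutator of $g$ and $\tau$ lies in $\cU'$. This group is normal in $\cG$ and fixes $Q$, so it acts trivially on $\Z[\cG]Q$. Hence $(g-1)\Theta_0Q=\Theta_0(g-1)Q=0$, that is, $\Theta_0Q\in G(M)$. Finally, $\tau$ has finite order in $\Gal(M/K)$, so $\Theta_0$ is invertible in $\Q[\Gal(M/K)]$.
\end{proof}

\begin{proposition}\label{descent}
Suppose that $\cR_\ell$ acts non-trivially on $M$, and let $s$ and $\sigma$ be as in Proposition \ref{cong}. There is a point $R\in G(M)$ such that $\sigma R-R$ is not torsion and $h(R)\leq\ell^{C_3}h(P)$.
\end{proposition}
\begin{proof}
We first show that $\ell^{n^3}(s-1)$ kills the image of \eqref{phi}. By \eqref{Rtrivial}, $s$ acts trivially on $W_q$ for $q\neq\ell$. It remains to consider the $\ell$-primary part $Z\subset W_\ell\otimes\Q_\ell/\Z_\ell$ of the image. It is a finite module on which $\cH$ acts trivially.

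In case (T), the wild inertia groups above $\ell$ lie in $\cH$, and $Z$ has type $1$ by Lemma \ref{local}(b). So $\ell(s-1)Z=0$ by Lemma \ref{tame}.

In case (W), we have $s^\ell\in\cH$, so $(s-1)Z$ is killed by $\nu=1+s+\dots+s^{\ell-1}$. Normalise the valuation of $\overline\Q_\ell$ by $v(\ell)=1$. Every eigenvalue $\xi$ of $s$ on $T_\ell G$ satisfies
\begin{equation}\label{eigen}
v(\xi-1)>\frac1{\ell-1}.
\end{equation}
Indeed, if $\ell\leq q_0$, then $v(\xi-1)\geq2$ by Definition \ref{prepared}(iii). If $\ell>q_0$, then $s$ is unipotent modulo $\ell$, since it lies in a pro-$\ell$ group, and so $v(\xi-1)\geq1/n$. The eigenvalues of $s$ on $W_\ell$ are quotients of eigenvalues on $T_\ell G$, so they also satisfy \eqref{eigen}. For each of them,
\[
v(1+\xi+\dots+\xi^{\ell-1})=\sum_{\zeta^\ell=1,\ \zeta\neq1}v(\xi-\zeta)=1.
\]
Thus the determinant of $\nu$ on $W_\ell$ has valuation at most $n^3$. So $\ell^{n^3}$ kills the kernel of $\nu$ on $W_\ell\otimes\Q_\ell/\Z_\ell$, and in particular $(s-1)Z$.

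Since $V_P$ is faithful, $P$ has a conjugate $P'$ for which $(s-1)P'$ is not torsion. Put $Q=\ell^{n^3}(s-1)P'$. Then $\phi_Q=0$, and $\sigma$ acts non-trivially on $V_Q$ by semisimplicity. By Lemma \ref{homothety}, the conjugates of $\Theta_0Q$ lie in $G(M)$ and span $V_Q$. So one of them, say $R$, is such that $\sigma R-R$ is not torsion. The bound for $h(R)$ follows from \eqref{norm}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

Let $\mathscr B$ be a smooth separated group scheme over $\cO_K$, let $M/K$ be finite, and let $\fa$ be a non-zero ideal of $\cO_M$. For $Q\in\mathscr B(M)$, we write $Q\equiv0\bmod\fa$ if, for each place $w\mid\fa$, the point $Q$ lies in the kernel of $\mathscr B(\cO_w)\to\mathscr B(\cO_w/\fa\cO_w)$. For an abelian variety we use its N\'eron model over $\cO_K$. The next result is proved in Appendix \ref{app}.

\begin{proposition}\label{det}
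Let $B$ be $\Gm$ or a geometrically simple abelian variety over $K$, with canonical height $h_B$. There is a constant $C_B>0$ with the following property. Let $M/K$ be finite, let $Q\in B(M)$ be non-torsion, and let $0<\eta\leq1/2$. If $Q\equiv0\bmod\fa$ and $\log\mathrm N\fa\geq\eta[M:\Q]$, then $h_B(Q)\geq\eta^{C_B}$.
\end{proposition}

Let $P$ and $\ell$ be as in Theorem \ref{main} and put $M=K[P]$. Take $\sigma$ and $\fa$ from Proposition \ref{cong}, where we may assume $C_1\geq1$, and take $R$ from Proposition \ref{descent}. The point
\[
Q=(\sigma-1)^2R
\]
is not torsion, and $h(Q)\leq16\,\ell^{C_3}h(P)$. Let $\mathscr G=\Gm^t\times\mathscr A^0$, where $\mathscr A^0$ is the identity component of the N\'eron model of $A$ over $\cO_K$. We claim that $Q\equiv0\bmod\fa$ on $\mathscr G$.

Let $w\mid\fa$, so that $\sigma$ lies in the inertia group at $w$. We first check that $R'=\sigma R-R$ lies in $\mathscr G(\cO_w)$. For the toric coordinates this holds because $\sigma$ preserves the valuation. For the abelian coordinate, pass to the completed maximal unramified extensions of the local fields. As $A$ is semistable over $K$, Raynaud's uniformisation \cite[\S1]{BL} gives a homomorphism from the points of $A$ to a real torus whose kernel is the group of integral points of $\mathscr A^0$. This homomorphism is defined by valuations, so it is invariant under inertia and vanishes on the abelian coordinate of $R'$. Now $\mathscr G$ is defined over $\cO_K$ and $\sigma$ acts trivially on $\cO_w/\fa\cO_w$. Hence $\sigma R'$ and $R'$ have the same image in $\mathscr G(\cO_w/\fa\cO_w)$, which proves the claim.

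By Definition \ref{prepared}(ii), we can fix a $K$-isogeny from $A$ to a product of geometrically simple abelian varieties. Together with the toric coordinates, it gives finitely many homomorphisms $\pi:G\to B$, with $B$ as in Proposition \ref{det}, whose common kernel is finite. They extend to the models over $\cO_K$ and satisfy $h_B\circ\pi\leq C_4h$. For one of them $\pi(Q)$ is not torsion, and $\pi(Q)\equiv0\bmod\fa$. Proposition \ref{det} with $\eta=\ell^{-C_1}$ gives
\[
\ell^{-C_1C_B}\leq h_B(\pi(Q))\leq16\,C_4\,\ell^{C_3}h(P).
\]
Since $\ell\geq2$, this proves the theorem.\qed

\section{Proofs of Corollary \ref{levels} and Theorem \ref{finiteS}}\label{sec-appl}

\subsection{Ramification and the Kummer group}
Let $\mathcal E_\ell$ be the $\Z_\ell$-span of the image of $\cG$ in $\End(T_\ell G)$. Let $\mathfrak i_\ell=\sum_{g\in\cR_\ell}(g-1)\mathcal E_\ell$. This is a two-sided ideal, since $\cR_\ell$ is normal.

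\begin{lemma}\label{ideal}
There is an integer $N_0\geq1$ that lies in $\mathfrak i_\ell$ for every prime $\ell$.
\end{lemma}
\begin{proof}
At a good place not above $\ell$, the eigenvalues of Frobenius on $V_\ell G$ are algebraic integers independent of $\ell$, and all their complex absolute values exceed $1$. So no non-empty product of them is a root of unity.

Suppose that $\mathfrak i_\ell$ has infinite index in $\mathcal E_\ell$. Then it kills a simple $\mathcal E_\ell\otimes\Q$-module. As $V_\ell G$ is faithful, this module is a composition factor of $V_\ell G$. Its determinant is trivial on $\cR_\ell$, and is unramified at the finite places not above $\ell$ by Lemma \ref{local}(a). By class field theory it has finite order. This contradicts the previous paragraph.

Suppose next that $\ell\notin S_0$ and $\mathfrak i_\ell\neq\mathcal E_\ell$. Then $\mathfrak i_\ell$ kills a simple $\mathcal E_\ell$-module. This module is a composition factor of $G[\ell]$, because the common annihilator of these factors is topologically nilpotent. Its determinant is unramified at all finite places, so its order divides the narrow class number $k$ of $K$. Fix a good place $v_0$. If $v_0\nmid\ell$, then a prime above $\ell$ divides $\pi^k-1$, where $\pi$ is one of the finitely many products of a non-empty subfamily of the Frobenius eigenvalues at $v_0$. So only finitely many $\ell$ occur, and the lemma follows.
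\end{proof}

\begin{proof}[Proof of Corollary \ref{levels}]
For $g\in\cR_\ell$ and $u\in\cU_\ell$, the element $(g-1)u$ is the commutator of $g$ and $u$, so it lies in $\cR_\ell$. Hence $N_0\,\cU_\ell\subset\mathfrak i_\ell\,\cU_\ell\subset\cR_\ell$. The subgroup $N_0\,\cU_\ell$ is open in $\cU_\ell$, and is equal to it if $\ell\nmid N_0$. We can therefore choose $N_1$ such that
\[
\cU_\ell\cap N_1(T_\ell G)^r\subset\cR_\ell\qquad\text{for all }\ell.
\]
The subgroup of $\cG$ fixing $K_N(G_{\tor})$ is $\prod_q(\cU_q\cap N(T_qG)^r)$. So the $\ell$-part of $N(P)$ is the least power $\ell^m$ such that $\cU_\ell\cap\ell^m(T_\ell G)^r$ fixes $K[P]$. If $h(P)<\ell^{-C}$, then $\cR_\ell$ fixes $K[P]$ by Theorem \ref{main}, and $\ell^m$ divides $N_1$. This is the first assertion.

It follows that the level of a point of height less than $\varepsilon$ is the product of a divisor of $N_1$ and an integer with no prime factor up to $\varepsilon^{-1/C}$. The density bound follows from Mertens' theorem.
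\end{proof}

\subsection{Division by finitely many primes}
We use the main technical result of Checcoli and Dill \cite[Theorem 3]{CD}. In our setting it says that, for each finite extension $F/K$, there is an integer $m\geq1$ such that
\begin{equation}\label{CD}
m\big(G(F(\Gamma_{\sat}))\cap G(F)_{\mathrm{div}}\big)\subset G(F)+\Gamma_{\sat}.
\end{equation}

\begin{lemma}\label{bottom}
Let $F/K$ be finite. Then $h$ is bounded from below by a positive constant on the set of points $P\in G(K_\infty)\setminus\Gamma_{\sat}$ with $K[P]\subset F$.
\end{lemma}
\begin{proof}
We may assume that $h(P)\leq1$. By \eqref{CD}, $mP=P_0+\gamma$ with $P_0\in G(F)\setminus\Gamma_{\sat}$ and $\gamma\in\Gamma_{\sat}$. After translating $P_0$ by an element of $\Gamma$, we may assume that the image of $\gamma$ in $\Gamma\otimes\mathbb R$ lies in a fixed compact set $D$. Then $h(P_0)$ is bounded, so $P_0$ belongs to a finite set by Northcott's theorem. For each such $P_0$, the height extends to a continuous function on $(\Z P_0\oplus\Gamma)\otimes\mathbb R$ that vanishes only at $0$. This function has a positive minimum on $P_0+D$. We conclude with $h(P)\geq h(mP)/m^2$.
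\end{proof}

\begin{proof}[Proof of Theorem \ref{finiteS}]
Write $\End(G)\cdot\Gamma$ as the direct sum of a finite group and a free group, and replace $\Gamma$ by the free summand. The hypotheses on $G$ are preserved by finite extensions of $K$. So we may assume that the finite summand is rational, that $(K,\Gamma)$ is prepared, and that $L=K_S(G_{\tor})$ in case (a) and $L=K_S$ in case (b). Here $K_S$ is the union of the fields $K_N$ over the integers $N$ whose prime factors lie in $S$.

\medskip
\emph{Case (a).} We may assume that $2\in S$. The group $\Gal(K_S/K)$ has an open normal subgroup that is a finite product of finitely generated pro-$q$ groups, so its Frattini subgroup is open. By Chebotarev's theorem, it is topologically generated by Frobenius elements $g_1,\dots,g_k$, with $k\geq1$, at places not above $S\cup S_0$. For $q\in S$, the characteristic polynomial of $g_j$ on $\End(V_qG)$ has rational coefficients and is independent of $q$. Let $f_j\in\Z[x]$ be a non-zero constant multiple of it. The roots of $f_j$ in $\overline\Q_2$ are congruent to $1$ modulo $4$, so none of them is a root of unity other than $1$.

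Let $P\in G(L)$ have sufficiently small height. All prime factors of $N(P)$ lie in $S$, so Corollary \ref{levels} gives
\[
K[P]\subset L_0:=K_{N_1}(G_{\tor}).
\]
Let $g\in\cG$ be any lift of some $g_j$, and let $P'$ be any conjugate of $P$. In \eqref{phi}, the components of $\phi_{P'}$ at the primes $q\notin S$ vanish, because $\cU_q$ fixes $L$. The other components are killed by $f_j(g)$. By Lemma \ref{homothety}, the point $\Theta_0f_j(g)P'$ lies in $G(L_0)$. By \eqref{norm}, its height is at most a constant times $h(P)$, and the constant does not depend on $g$ or $P'$. Since $L_0/K(G_{\tor})$ is finite, the rank zero case of Conjecture \ref{conj} shows that this point is torsion. Hence so is $f_j(g)P'$.

Thus $f_j(g)$ kills $V_P$. As $g$ has finite order on $V_P$, it acts trivially. The lifts $g$ topologically generate $\cG$, so $K[P]=K$. We conclude with Lemma \ref{bottom}. The rank zero case for $A$ trivial or with CM is proved in \cite[Appendix B]{CD}, from \cite{AZ} and \cite{BS}.

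\medskip
\emph{Case (b).} Let $\ell\in S$. The group $\rho_\ell(\cG)$ is an extension of $\Gal(K(G[\ell^\infty])/K)$ by a Galois submodule $U$ of $(T_\ell G)^r$. As in the proof of Corollary \ref{levels}, $\rho_\ell(\cR_\ell)$ contains $N_0U$. The image of $\cR_\ell$ in $\Gal(K(G[\ell^\infty])/K)$ is open. This is clear if $A=0$. Otherwise $K(G[\ell^\infty])=K(A[\ell^\infty])$, and it follows from the hypothesis, since inertia and wild inertia have the same Lie algebra in an $\ell$-adic representation. So $\rho_\ell(\cR_\ell)$ is open in $\rho_\ell(\cG)$.

By \eqref{Rtrivial}, the subfield $F$ of $K_S$ fixed by all $\cR_\ell$ with $\ell\in S$ is therefore a number field. By Theorem \ref{main}, every point $P\in G(K_S)$ of sufficiently small height satisfies $K[P]\subset F$. We conclude with Lemma \ref{bottom}.

It remains to justify the last sentence of (b). The algebra $\mathfrak g=\mathfrak g_\ell(A)$ is reductive \cite{Fal}, and the span $\mathfrak n$ of the Lie algebras of the inertia groups above $\ell$ is an ideal. The quotient $\mathfrak g/\mathfrak n$ has no non-zero abelian quotient, because every $\Z_\ell$-extension of a number field is infinitely ramified at some place above $\ell$. Hence $\mathfrak g=\mathfrak n\times\mathfrak s$ with $\mathfrak s$ semisimple. If $\mathfrak s\neq0$, it acts non-trivially on $V_\ell B$ for a geometrically simple factor $B$, which cannot have CM. The image of $\mathfrak s$ is then $\mathfrak{sp}_{2\dim B}$, so $\mathfrak n$ acts on $V_\ell B$ by scalars. By \cite[Theorem 1]{Sen73}, the Hodge--Tate operator lies in the Lie algebra of inertia tensored with $\mathbb C_\ell$. So $V_\ell B$ would have a single Hodge--Tate weight, which is false.
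\end{proof}

\begin{remark}
For arbitrary $A$, Theorem \ref{main} shows that $K[P]/K$ is tame, and unramified outside $S\cup S_0$, whenever $P\in G(K_S)$ has small height. The compositum $L_0$ of all such extensions has bounded root discriminant. Jha and Thangadurai \cite[Corollary B]{JT} deduce from a recent preprint of OpenAI that the Weil height has a gap in every such field. Granting this, the argument of case (a) bounds the height from below on $\Gm^t(K_S)\setminus\Gamma_{\sat}$, with no hypothesis on $A$. None of the results above depends on that preprint.
\end{remark}

\appendix
\section{Proof of Proposition \ref{det}}\label{app}

We use an interpolation determinant. The difference between the projective height and $h_B$ costs a constant for each factor in a section. We therefore build $N$ sections out of only $\log_2N$ factors each. The constants $c_1,c_2,\dots$ depend only on $B$, $K$ and $h_B$.

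Suppose first that $B$ is an abelian variety of dimension $g$. Its N\'eron model $\mathscr B$ is quasi-projective \cite[\S6.4]{BLR}, and we fix an immersion $\mathscr B\subset\mathbb P^m_{\cO_K}$. The projective Weil height satisfies $h_{\mathbb P}\leq c_1(1+h_B)$ on $B(\overline K)$. Choose linear forms $\lambda_0,\lambda_1$ with integer coefficients that cut out divisors on $B$ with no common component. For $k\geq1$, $N=2^k$ and $\epsilon\in\{0,1\}^k$, put
\[
F_\epsilon=\prod_{j=0}^{k-1}[2^j]^*\lambda_{\epsilon_j}.
\]
These are $N$ sections of a line bundle $\mathcal M_k$ that is numerically equivalent to $\cO((4^k-1)/3)$.

They are linearly independent over $\overline K$. Indeed, by induction on $k$, a non-trivial relation would give non-zero sections $a,b$ of $\mathcal M_{k-1}$ with $a\,[2^{k-1}]^*\lambda_0=b\,[2^{k-1}]^*\lambda_1$. The divisor of $a$ would then contain that of $[2^{k-1}]^*\lambda_1$. This is impossible, since $(4^{k-1}-1)/3<4^{k-1}$.

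Since $B$ is geometrically simple and $Q$ is not torsion, Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Phi} shows that a form of degree $D$ vanishing at $aQ$ for all $0\leq a\leq c_2D^g$ vanishes on $B$. The zero set of a non-zero section of $\mathcal M_k$ lies in a hypersurface of degree at most $N^2\deg B$ that does not contain $B$. Hence there are integers $0\leq a_1,\dots,a_N\leq c_3N^{2g}$ such that
\[
\delta=\det\Big(\prod_{j=0}^{k-1}\lambda_{\epsilon_j}(x_{ij})\Big)_{i,\epsilon}\neq0,
\]
where $x_{ij}\in M^{m+1}$ is a vector of homogeneous coordinates of $2^ja_iQ$.

If $B=\Gm\subset\mathbb P^1$, we put $g=1$, take for $\lambda_0,\lambda_1$ the two coordinates, and take $a_i=i-1$. Then $\delta$ is a non-zero Vandermonde determinant. From here on the two cases are treated together.

For a place $w$ of $M$, put $\Pi_w=\prod_{i,j}\|x_{ij}\|_w$, with the maximum norm. Then $|\delta|_w\leq\Pi_w$ if $w$ is finite, and $|\delta|_w\leq N!\,c_4^{kN}\Pi_w$ if $w$ is archimedean.

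Let $w\mid\fa$ lie above the place $v$ of $K$. The completed local ring of $\mathscr B$ at the origin of the fibre at $v$ is $\cO_v[[T_1,\dots,T_g]]$, with the zero section given by $T=0$. Choose a homogeneous coordinate $X$ that does not vanish at this origin. Then $|X(x_{ij})|_w=\|x_{ij}\|_w$, and the functions $\prod_j[2^j]^*(\lambda_{\epsilon_j}/X)$ belong to $\cO_v[[T]]$. The $T$-coordinates of each point $a_iQ$ lie in $\fa\cO_w$. Expand the columns of the determinant into monomials. Only the terms with $N$ distinct monomials survive, and the sum of the degrees of $N\geq2$ distinct monomials in $g$ variables is at least $N^{1+1/g}/8$. Therefore
\[
|\delta|_w\leq|\fa|_w^{N^{1+1/g}/8}\,\Pi_w,
\]
where $|\fa|_w$ is the absolute value of a generator of $\fa\cO_w$.

The product formula now gives
\[
\frac\eta8N^{1+1/g}\leq\log N!+kN\log c_4+\sum_{i,j}h_{\mathbb P}(2^ja_iQ),
\]
and hence
\[
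\eta N^{1/g}\leq c_5(\log N)\big(1+N^{4g+2}h_B(Q)\big).
\]
Choose $c_6\geq2$ such that $x^{1/(2g)}\geq2c_5\log x$ for all $x\geq c_6$, and let $N$ be the least power of $2$ with $N\geq c_6\eta^{-2g}$. Then $\eta N^{1/g}\geq N^{1/(2g)}\geq2c_5\log N$. It follows that
\[
h_B(Q)\geq N^{-4g-2}\geq(2c_6\eta^{-2g})^{-4g-2}.
\]
As $\eta\leq1/2$, this is at least $\eta^{C_B}$ for a suitable $C_B$.\qed

\end{document}
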